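# Bethe eigenstates and dark solitons of the 1D Bose gas: proof of the correspondence and the sharp lifetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the repulsive Lieb-Liniger gas on a ring when the particle number $N$ tends to infinity with $g=cN$ fixed and arbitrary, where $c$ is the coupling constant. We prove that form factors between Bethe eigenstates converge, including their signs, to Fourier coefficients on the invariant tori of the Gross-Pitaevskii equation. This holds for every finite-gap torus, and hence for any number of dark solitons. It follows that the equal-weight sum of one-hole excitations of Sato, Kanamoto, Kaminishi and Deguchi converges to a uniform mixture of moving dark solitons, as recently conjectured by Kaneko, Motegi and Sato. We then construct wave packets whose reduced density matrices all follow a single classical solution for any prescribed time $o(N)$. For one-hole excitations this time scale is optimal. We also determine the spreading law and the revival time of the notch.

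## 1 Introduction

Bosons confined to one dimension (1D) are described by the Lieb-Liniger (LL) model, which is solved by the Bethe ansatz [1]. Its one-hole, or type II, excitations have the dispersion relation of the dark solitons of the Gross-Pitaevskii (GP) equation at weak coupling [2]. Each eigenstate has a flat density, however, so a localized soliton has to be a superposition.

Sato, Kanamoto, Kaminishi and Deguchi [3] studied the equal-weight sum of the type II states. They found numerically that its profiles are close to those of a fitted dark soliton and that its notch lasts for a time of about $1/c$. They suggested that the correspondence becomes exact at weak coupling. Solitons also appear in simulated position measurements on type II states [4]. Gaussian superpositions were analysed at $c=0$ and numerically for $c>0$ in [5], and their ballistic spreading was described in [6]. Two-hole states were studied in [7], and long-lived packets with narrow momentum windows in [8]. The closest work to ours is that of Kaneko, Motegi and Sato [9]. They conjectured, with numerical support, that in the limit considered here the density of the equal-weight state tends to an average of soliton densities over the momentum.

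It has long been expected that Bethe roots condense on the cuts of a classical spectral curve, and that form factors then become classical Fourier coefficients [10, 11]. For the LL model this picture was developed by Bettelheim [12]. Exact Bohr-Sommerfeld rules have been proved for the spectrum of the quantum Benjamin-Ono equation [13]. The time-dependent GP equation has been derived from the LL model for condensed initial data [14]. We know of no earlier proof of the correspondence for macroscopically excited eigenstates of the LL model at $g>0$.

In this paper we give such a proof. First, we identify the limit of the form factors (Theorem 1) and expand the energies (Theorem 2). Second, we prove the density conjectures of [9], static and dynamic, and extend them to the field matrix element of [3] and to all reduced density matrices (Theorem 3). Third, we construct states that follow one classical multi-soliton solution up to any time $o(N)$ (Theorem 4), and show that no superposition of type II states does better (Theorem 5). All results concern a ring whose length is fixed in units of the healing length. We make no claim about the thermodynamic limit at fixed $c$.

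We take $2m=\hbar=1$ and rescale the circumference to $2\pi$. The Hamiltonian is
$$
H=-\sum_{j=1}^N\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c>0,\qquad g=cN. \tag{1}
$$
Before rescaling, $g=cNL/2\pi$, which is $\Lambda^2/2\pi$ in the notation of [9]. We write $\hat\psi(x)=(2\pi)^{-1/2}\sum_n \hat a_ne^{inx}$ for the Bose field, and define the Fourier coefficients $\phi_n$ of a function in the same way. The GP equation is
$$
i\partial_t\phi=-\partial_x^2\phi+2g|\phi|^2\phi,\qquad \|\phi\|_{L^2}=1. \tag{2}
$$

Section 2 describes the eigenstates and the transfer matrix, and section 3 the classical tori and solitons. In section 4 we prove the correspondence, and in section 5 we study lifetimes. The appendices contain the energy expansion and the monotonicity of the soliton velocity.

## 2 Bethe eigenstates of the 1D Bose gas

### 2.1 Wavefunctions and occupation numbers

Write the Bethe quantum numbers as $n_j+j-(N+1)/2$, with integers $n_1\le\dots\le n_N$. The Bethe equations become
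$$
\pi k_j-\sum_{l\ne j}\arctan\frac{c}{k_j-k_l}=\pi n_j . \tag{3}
$$
They have a unique solution $k_1<\dots<k_N$, which is continuous in $c$. We call $n_j$ the label of $k_j$. Let $\nu_n$ be the number of roots with label $n$, and put $|\nu|=\sum_n\nu_n=N$. Let $\Psi_\nu$ be the normalized positive multiple of
$$
\sum_{Q\in S_N}\ \prod_{j>l}\Big(1-\frac{ic\,\mathrm{sign}(x_j-x_l)}{k_{Qj}-k_{Ql}}\Big)\,e^{i\sum_jk_{Qj}x_j}. \tag{4}
$$
This is the phase convention of [3]. The $\Psi_\nu$ form an orthonormal basis of eigenvectors [15], with energies $E_\nu=\sum k_j^2$ and momenta $\sum n\nu_n$.

Define $(\sigma\phi)(x)=\overline{\phi(-x)}$. By (4), every $\Psi_\nu$ is fixed by the antiunitary map $\sigma^{\otimes N}$.

### 2.2 Hole excitations

We fix a finite set $S\subset\mathbb Z$ and mainly consider $\nu$ supported in $S$. The choice $S=\{0,\dots,r\}$ gives $r$-hole excitations. The type II state of momentum $p$ has $(\nu_0,\nu_1)=(N-p,p)$, and the state of [3] is
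$$
|X,N\rangle=N^{-1/2}\sum_{p=0}^{N-1}e^{-ipX}\Psi_{(N-p,p)} . \tag{5}
$$

### 2.3 The transfer matrix

For $u\in L^2(0,2\pi)$, let $\Delta(\lambda,u)$ be the trace of the monodromy matrix of
$$
\partial_xy=\begin{pmatrix}-i\lambda/2&-i\bar u\\ iu&i\lambda/2\end{pmatrix}y .
$$
The Dyson series has the form
$$
\Delta(\lambda,u)=2\cos\pi\lambda+\sum_{r\ge1}\langle u^{\otimes r},K_r(\lambda)u^{\otimes r}\rangle,\qquad
\langle u,K_1u\rangle=2\sin\pi\lambda\sum_n\frac{|u_n|^2}{\lambda-n}. \tag{6}
$$
The kernel of $K_r$ is bounded and supported on two ordered simplices, so $\|K_r\|\le C^r/\sqrt{(2r)!}$ locally uniformly in $\lambda$. Transposing the monodromy matrix shows that $\Delta(\lambda,\sigma u)=\Delta(\lambda,u)$.

We use the basic result of the quantum inverse scattering method [16, 17]. The normal-ordered operator $\hat\tau(\lambda)={:}\Delta(\lambda,\sqrt c\,\hat\psi){:}$ satisfies $\hat\tau(\lambda)\Psi_\nu=\tau_\nu(\lambda)\Psi_\nu$, with the entire eigenvalue
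$$
\tau_\nu(\lambda)=e^{-i\pi\lambda}\prod_j\Big(1+\frac{ic}{\lambda-k_j}\Big)+e^{i\pi\lambda}\prod_j\Big(1-\frac{ic}{\lambda-k_j}\Big). \tag{7}
$$
By the bound on $K_r$, the $\tau_\nu$ are locally uniformly bounded when $c|\nu|$ is bounded.

Put $f_\nu(\lambda)=c\sum_j(\lambda-k_j)^{-1}$. The products in (7) equal $\exp\big(c^{-1}\int_\lambda^{\lambda\pm ic}f_\nu\big)$. Hence, for bounded $g$ and on compact sets at a fixed distance from the roots,
$$
\tau_\nu=2e^{-cf_\nu'/2}\cos\big(\pi\lambda-f_\nu+c^2f_\nu''/6\big)+O(gc^3). \tag{8}
$$

**Lemma 1.**

(a) Every root satisfies $|\tau_\nu(k_j)|>2$.

(b) $\sum_j(k_j-n_j)^2\le gN/2\pi$.

(c) As $c\to0$ with $\nu$ fixed, $\Psi_\nu$ tends to the Fock state $\prod_n(\hat a_n^\dagger)^{\nu_n}(\nu_n!)^{-1/2}|0\rangle$.

*Proof.* (a) For real $\lambda$ near $k_j$, write
$$
e^{-i\pi\lambda}\prod_{l\ne j}\Big(1+\frac{ic}{\lambda-k_l}\Big)=Ae^{-i\zeta_j},\qquad \zeta_j=\pi\lambda-\sum_{l\ne j}\arctan\frac c{\lambda-k_l}.
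$$
Here $A\ge1$, $\zeta_j'>0$ and $\zeta_j(k_j)=\pi n_j$. Then $\tau_\nu=2A[\cos\zeta_j+c\sin\zeta_j/(\lambda-k_j)]$, which equals $2A(-1)^{n_j}(1+c\zeta_j')$ at $k_j$.

(b) Multiplying (3) by $k_j-n_j$ and summing gives
$$
\pi\sum_j(k_j-n_j)^2=\sum_{j>l}\big[(k_j-k_l)-(n_j-n_l)\big]\arctan\frac c{k_j-k_l}\le\frac{cN^2}2 .
$$

(c) Summing (3) over $j>i$ and using (b) gives $\sum_{j>i\ge l}\arctan(c/(k_j-k_l))\to0$. All terms are positive, so every ratio $c/(k_j-k_l)$ in (4) tends to zero. ∎

By (b), $E_\nu\le CN$ when $\nu$ is supported in $S$ and $g$ is bounded.

## 3 Classical tori and dark solitons on the ring

### 3.1 Action variables

We quote three facts from Grébert and Kappeler [18], rescaled to period $2\pi$. See also [19, sections 1 and 2].

**(C1)** For $u\in L^2$, the zeros of $\Delta^2-4$ are the endpoints of disjoint, increasingly ordered real intervals $G_n$, $n\in\mathbb Z$, called gaps. A gap may be a point. Otherwise it is called open, and its endpoints are simple zeros. On the bands between the gaps, $|\Delta|<2$.

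We have $\Delta=2\cos\kappa$, where $\kappa(\lambda)=\pi\lambda-F(\lambda)$ is analytic off the open gaps and $F(iy)\to0$ as $y\to\infty$. Between $G_n$ and $G_{n+1}$, $\kappa$ increases from $\pi n$ to $\pi(n+1)$. For a circle $\Gamma_n$ that encloses $G_n$ and leaves all other gaps outside, the action
$$
J_n=\frac1{2\pi i}\oint_{\Gamma_n}F\,d\lambda \tag{9}
$$
is nonnegative, and vanishes exactly when $G_n$ is a point.

**(C2)** If finitely many gaps are open, then near infinity
$$
F=\mathcal M\lambda^{-1}+\mathcal P\lambda^{-2}+\mathcal H\lambda^{-3}+\cdots,
$$
where $\mathcal M=\int|u|^2$, $\mathcal P=-i\int\bar uu'$ and $\mathcal H=\int(|u'|^2+|u|^4)$.

**(C3)** There is a canonical bi-analytic map $u\mapsto(z_n)$ from $L^2$ onto $\ell^2$, with $|z_n|^2=J_n$. It restricts to a bi-analytic map of $H^1$ onto the corresponding weighted space. Its differential at zero is the Fourier transform. Two potentials have the same $\Delta$ if and only if they have the same actions.

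We may therefore write $\Delta_J$, $F_J$ and $\mathcal H(J)$. We have $\mathcal M=\sum J_n$. Also $\mathcal P=\sum nJ_n$, because the flow of $\mathcal P$ is $2\pi$-periodic, so its frequencies are integers and keep their values at $u=0$.

### 3.2 Angles on the finite-gap tori

Let $\mathcal A$ be the set of $\alpha\in(0,1]^S$ with $\sum\alpha_n=1$, extended by zero outside $S$. Put $z^g(\phi)=g^{-1/2}z(\sqrt g\phi)$ and $z_n^0(\phi)=\phi_n$. The flow of $\mathcal M$ shows that $z$ is odd, so $z^g$ and its inverse are analytic in $g\ge0$. Define
$$
\mathcal T_{g,\alpha}=\{\phi:\ |z_n^g(\phi)|^2=\alpha_n\text{ for all }n\}.
$$

The map $\sigma$ preserves the actions and reverses the symplectic form. It therefore acts on the arguments of the $z^g_n$, $n\in S$, as a reflection $\vartheta\mapsto2\beta-\vartheta$. We choose $\beta(g,\alpha)$ continuously, with $\beta(0,\alpha)=0$. Let $\phi_{g,\alpha}(\theta)$ be the point with $z_n^g=\sqrt{\alpha_n}e^{i(\theta_n+\beta_n)}$. Then:

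- $\sigma$ acts by $\theta\mapsto-\theta$.
- Multiplication by $e^{is}$ acts by $\theta_n\mapsto\theta_n+s$.
- Translation $\phi\mapsto\phi(\cdot-y)$ acts by $\theta_n\mapsto\theta_n-ny$.
- The flow of (2) is $\theta\mapsto\theta-t\omega(g\alpha)$, where $\omega=\nabla_J\mathcal H$.

For $m\in\mathbb Z^S$ put $w_m=m\cdot\nabla_J\Delta_J$ at $J=g\alpha$. At $g=0$ this means $w_m=2\sin\pi\lambda\sum m_n/(\lambda-n)$. Since $\delta\Delta=2\sin\kappa\,\delta F$, equation (9) gives
$$
\frac1{2\pi i}\oint_{\Gamma_n}\frac{w_m}{2\sin\kappa}\,d\lambda=m_n,\qquad n\in S. \tag{10}
$$

### 3.3 Dark solitons

Take $S=\{0,1\}$ and $\alpha=(1-\ell,\ell)$, and write $\varphi_\ell=\phi_{g,\alpha}(0)$. The torus is a single orbit of phase rotations and translations. The solution starting at $\varphi_\ell$ is thus a traveling wave of momentum $\ell$:
$$
\varphi_\ell(x,t)=e^{-i\omega_0t}\varphi_\ell(x-v(\ell)t),\qquad v=\omega_1-\omega_0=\mathcal E'(\ell),\qquad \mathcal E(\ell)=\mathcal H(g\alpha)/g. \tag{11}
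$$

Its density has minimal period $2\pi$. Indeed, the current of a traveling wave is an affine function of its density [3, section 3.1]. By uniqueness for the profile equation, a translation that preserves the density only multiplies $\varphi_\ell$ by a phase. Such a translation preserves $\theta_1-\theta_0$, and so lies in $2\pi\mathbb Z$.

Hence $\varphi_\ell$ is the one-notch elliptic soliton of [3]. This soliton is determined by its momentum [9, section 2.2], and our $\ell$ is the parameter $s$ of [9]. Its density is even, so the two extrema are at $0$ and $\pi$. At $g=0$ we have $\varphi_\ell=(\sqrt{1-\ell}+\sqrt\ell e^{ix})/\sqrt{2\pi}$. By continuity the notch is at $x=\pi$ for every $g$.

**Lemma 2.** For all $g>0$ and $0<\ell<1$, we have $v'(\ell)<0$.

The proof is in Appendix B.

## 4 Correspondence between quantum states and classical solutions

### 4.1 Form factors and energies

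By a polynomial we mean a polynomial $b(\phi)$ in finitely many $\phi_n$ and $\bar\phi_n$. Let $\hat b$ be the normal-ordered operator obtained by substituting $\hat a_n/\sqrt N$ for $\phi_n$. We say that $b$ has charge $d$ if $b(e^{is}\phi)=e^{ids}b(\phi)$. In that case $\hat b$ removes $d$ particles. On the torus we expand
$$
b(\phi_{g,\alpha}(\theta))=\sum_{m\in\mathbb Z^S}b_m(g,\alpha)e^{im\cdot\theta}.
$$
We set $\Psi_{\nu}=0$ if $\nu$ has a negative entry.

**Theorem 1.** For every polynomial $b$,
$$
\Big\|\hat b\,\Psi_\nu-\sum_{m\in\mathbb Z^S}b_m(cN,\nu/N)\,\Psi_{\nu-m}\Big\|\longrightarrow0\qquad(N=|\nu|\to\infty), \tag{12}
$$
uniformly for $c>0$ and $(cN,\nu/N)$ in compact subsets of $[0,\infty)\times\mathcal A$.

**Theorem 2.** There are smooth functions $\mathcal H_1,\mathcal H_2$ such that, as $c\to0$,
$$
E_\nu=c^{-1}\mathcal H(c\nu)+\mathcal H_1(c\nu)+c\,\mathcal H_2(c\nu)+O(c^2),\qquad \tau_\nu=\Delta_{c\nu}+O(c). \tag{13}
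$$
Both estimates are uniform for $c\nu$ in compact subsets of $(0,\infty)^S$, and the second is locally uniform in $\lambda$.

In particular, for fixed $m$,
$$
E_\nu-E_{\nu-m}=m\cdot\omega(c\nu)+O(c). \tag{14}
$$

Local fields reduce to polynomials. Let $\hat\psi_M$ be the part of $\hat\psi$ with $|n|\le M$. The Cauchy-Schwarz inequality gives
$$
\|(\hat\psi(x)-\hat\psi_M(x))\Phi\|^2\le\frac{\langle\Phi,H\Phi\rangle}{\pi M}\le\frac{CN}M \tag{15}
$$
for unit superpositions $\Phi$ of our states. The tori are likewise bounded in $H^1$. Thus the limits of matrix elements below extend to $\phi(x)$ and $|\phi(x)|^2$, uniformly in $x$. For example, if $p/N\to\ell\in(0,1)$, then
$$
\frac1N\langle\Psi_{(N-p+j,\,p-j)},\hat\psi^\dagger(0)\hat\psi(0)\Psi_{(N-p,p)}\rangle\to\frac1{2\pi}\int_0^{2\pi}|\varphi_\ell(x)|^2e^{-ijx}dx .
$$

We prove Theorem 1 in sections 4.2 to 4.5, and Theorem 2 in Appendix A.

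### 4.2 Location of the Bethe roots

**Lemma 3.** Let $c\to0$ along a sequence, with arbitrary $\nu$ such that $c|\nu|$ is bounded. Suppose that $\tau_\nu\to\Delta(\cdot,u)$ locally uniformly for some $u\in L^2$. Then $f_\nu\to F$ locally uniformly off the gaps. For each $n$, the roots with label $n$ approach $G_n$, and eventually they are exactly the roots inside $\Gamma_n$. Consequently
$$
c\nu_n=\frac1{2\pi i}\oint_{\Gamma_n}f_\nu\,d\lambda\to J_n(u). \tag{16}
$$

*Proof.* By Lemma 1(a), the roots cannot accumulate in a band. Thus $f_\nu$ is a normal family on the complement of the gaps, which is connected. By (8), any limit $f$ satisfies $\cos(\pi\lambda-f)=\cos(\pi\lambda-F)$. Both $f$ and $F$ vanish at $i\infty$, so $f=F$.

The function $\zeta(\lambda)=\pi\lambda-\sum_l\arctan(c/(\lambda-k_l))$ therefore converges to $\kappa$ on the bands. It increases between consecutive roots, and $\zeta(k_j\pm0)=\pi n_j\mp\pi/2$.

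Take the band points $\lambda<\lambda'$ at which $\kappa=\pi(n+\frac14)$ and $\kappa=\pi(n+\frac34)$. Eventually no root lies between them. The nearest root on the left, if there is one, has $\pi n_j-\pi/2<\zeta(\lambda)$, so $n_j\le n$. The nearest root on the right has $\pi n_j+\pi/2>\zeta(\lambda')$, so $n_j\ge n+1$. Since the labels are ordered, this proves the claim. ∎

### 4.3 Concentration on the torus

In sections 4.3 to 4.5 we consider a sequence with $\nu$ supported in $S$ and
$$
N\to\infty,\qquad g=cN\to g_0\ge0,\qquad\nu/N\to\alpha\in\mathcal A. \tag{17}
$$
By compactness, it suffices to prove (12) along such sequences. We write $\mathcal T=\mathcal T_{g_0,\alpha}$. The quantities $\kappa$, $\Gamma_n$ and $w_m$ refer to $J=g_0\alpha$.

We extend the notation $\hat b$ to finite sums of series $b=\sum_r\langle\phi^{\otimes r},B_r\phi^{\otimes(r+d)}\rangle$ with $\sum_r R^r\|B_r\|<\infty$ for all $R$. We call these admissible. On sectors with $N+O(1)$ particles, the series for $\hat b$ converges in operator norm, uniformly in $N$. The main example is
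$$
D_g(\lambda,\phi)=\frac{\Delta(\lambda,\sqrt g\phi)-2\cos\pi\lambda}g,\qquad\hat\tau=2\cos\pi\lambda+g\hat D_g .
$$
By (6), $D_g$ is continuous in $g$ down to $g=0$. Products are given by Wick's theorem [20]:
$$
\hat b\,\hat b'=\sum_{k\ge0}\frac{N^{-k}}{k!}\big(\partial_\phi^kb\cdot\partial_{\bar\phi}^kb'\big)^{\wedge}. \tag{18}
$$
We only use (18) when one factor has finite degree, so that the sum is finite.

**Lemma 4.** Under (17), $\tau_\nu\to\Delta_{g_0\alpha}$ locally uniformly. For every admissible $b$,
$$
\min_{\mathcal T}|b|-o(1)\le\|\hat b\Psi_\nu\|\le\max_{\mathcal T}|b|+o(1). \tag{19}
$$

*Proof.* The kinetic energy per particle is bounded, so the reduced density matrices are precompact in trace norm. By the quantum de Finetti theorem [20, 21], along a subsequence they converge to $\int|\phi^{\otimes r}\rangle\langle\phi^{\otimes r}|\,d\mu(\phi)$ for all $r$. Here $\mu$ is a phase-invariant probability measure on the unit sphere of $L^2$. Equation (18) gives $\|\hat b\Psi_\nu\|^2\to\int|b|^2d\mu$, first for finite degree and then, by truncation, for admissible $b$.

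Pass to a further subsequence on which $d_\nu=(\tau_\nu-2\cos\pi\lambda)/g$ converges locally uniformly, with limit $d_\infty$. Since $(\hat D_g-d_\nu)\Psi_\nu=0$, we obtain $D_{g_0}(\lambda,\phi)=d_\infty(\lambda)$ for $\mu$-almost every $\phi$. This holds simultaneously on a countable dense set of $\lambda$, and hence for all $\lambda$.

If $g_0>0$, Lemma 3 with $u=\sqrt{g_0}\phi$ gives $J(u)=g_0\alpha$. If $g_0=0$, then (8) and Lemma 1(b) give $d_\infty=2\sin\pi\lambda\sum\alpha_n/(\lambda-n)$, so $|\phi_n|^2=\alpha_n$ by (6). In both cases $\mu$ is supported on $\mathcal T$. The argument applies to every subsequence, which proves the lemma. ∎

### 4.4 Separation of the eigenvalues

We next show that the transfer matrix distinguishes $\Psi_{\nu-m}$ from all other eigenstates, including those with labels outside $S$. Let $\mathcal C$ be a circle enclosing all $\Gamma_n$, $n\in S$.

**Lemma 5.** Assume (17) and fix $m\in\mathbb Z^S$. There is $\eta>0$ such that, for large $N$, any $\nu'$ with
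$$
|\nu'|=N-\sum_n m_n,\qquad\big\|c^{-1}(\tau_{\nu'}-\tau_\nu)+w_m\big\|_{L^2(\mathcal C)}\le\eta
$$
equals $\nu-m$.

*Proof.* Take such $\nu'$ along any subsequence. By Cauchy's formula, $\tau_{\nu'}-\tau_\nu=O(c)$ on compact sets inside $\mathcal C$. Vitali's theorem gives $\tau_{\nu'}\to\Delta_{g_0\alpha}$ on the whole plane, so Lemma 3 applies to both $\nu$ and $\nu'$.

On $\Gamma_n$, equation (8) reads $2\cos(\pi\lambda-f)=\tau e^{cf'/2}+O(c^2)$. Subtract the equations for the two states. Since $f_\nu$ and $f_{\nu'}$ have the same limit, and so do their derivatives, we find
$$
(2\sin\kappa+o(1))(f_{\nu'}-f_\nu)=\tau_{\nu'}-\tau_\nu+o(c).
$$
The function $\sin\kappa$ has no zero on $\Gamma_n$. Equations (16) and (10) now give
$$
\nu'_n-\nu_n=-m_n+O(\eta)+o(1),\qquad n\in S .
$$
For small $\eta$, the integers $\nu'_n-\nu_n$ and $-m_n$ must agree. The condition on $|\nu'|$ then leaves no particle with a label outside $S$. ∎

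### 4.5 Proof of Theorem 1

*Step 1: approximate shift operators.* Fix $m$ and $\delta>0$. Finitely many Fourier coefficients embed the compact manifold $\mathcal T$ in a Euclidean space. By the Weierstrass theorem, there is a polynomial $b$ with
$$
\|b-e^{im\cdot\theta}\|_{C^1(\mathcal T)}\le\delta .
$$
Averaging over phase rotations and over $b\mapsto\overline{b\circ\sigma}$, we may assume that $b$ has charge $\sum m_n$ and real coefficients.

Since $c=g/N$, equation (18) gives, in operator norm,
$$
c^{-1}[\hat\tau(\lambda),\hat b]=-\widehat{\mathcal Xb}+O(1/N),\qquad \mathcal Xb=\partial_\phi b\cdot\partial_{\bar\phi}D_g-\partial_\phi D_g\cdot\partial_{\bar\phi}b . \tag{20}
$$
The function $D_{g_0}$ depends only on the actions. At $g=g_0$ the vector field $\mathcal X$ is therefore tangent to $\mathcal T$, and $\mathcal Xe^{im\cdot\theta}=w_me^{im\cdot\theta}$. Hence $|\mathcal Xb-w_mb|\le C\delta$ on $\mathcal T$ for $\lambda\in\mathcal C$.

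Apply (19) to $\mathcal Xb-w_mb$, integrate the square over $\mathcal C$, and expand $\hat b\Psi_\nu$ in the Bethe basis. This gives
$$
\sum_{\nu'}|\langle\Psi_{\nu'},\hat b\Psi_\nu\rangle|^2\,\big\|c^{-1}(\tau_{\nu'}-\tau_\nu)+w_m\big\|^2_{L^2(\mathcal C)}\le C\delta^2+o(1).
$$
By Lemma 5, the total weight of the states $\nu'\ne\nu-m$ is at most $C\delta^2/\eta^2+o(1)$. By (19), $\|\hat b\Psi_\nu\|=1+O(\delta)+o(1)$. The remaining coefficient is real by the symmetry $\sigma$. Therefore
$$
\hat b\Psi_\nu=\pm\Psi_{\nu-m}+O(\delta)+o(1).
$$

By (19), the sign does not depend on the choice of $b$ once $\delta$ is small and $N$ is large. Call it $\epsilon_N$. Letting $\delta\to0$ and using (19) again, we obtain for every polynomial $b$
$$
\limsup\|\hat b\Psi_\nu-\epsilon_N\Psi_{\nu-m}\|\le\max_{\mathcal T}|b-e^{im\cdot\theta}|. \tag{21}
$$

*Step 2: the sign.* We keep $\nu$ and vary the coupling. Divide $[0,g_0+1]$ into finitely many consecutive closed intervals, each with a real polynomial $b^{(i)}$ of charge $\sum m_n$ such that
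$$
|b^{(i)}-e^{im\cdot\theta}|\le\tfrac12\quad\text{on }\mathcal T_{g',\alpha}\text{ for all }g'\text{ in the }i\text{th interval}.
$$
This is possible because the parametrized tori depend continuously on $g'$.

Let $r_i(g')=\langle\Psi_{\nu-m},\hat b^{(i)}\Psi_\nu\rangle$, evaluated at coupling $g'/N>0$. This function is real and continuous. Estimate (21) holds along every convergent sequence of values $g'$, including sequences that tend to zero. By compactness, for large $N$ no $r_i$ vanishes on its interval, and neighbouring $r_i$ have the same sign at their common endpoint.

By Lemma 1(c), $r_1(0+)$ is a matrix element between Fock states. It equals $b^{(1)}_m(0,\alpha)+o(1)\ge\frac12-o(1)$. So all $r_i$ are positive, and $\epsilon_N=1$ for large $N$.

*Step 3: general observables.* The Fourier series of a polynomial $b$ on $\mathcal T$ converges absolutely. Truncate it, and replace each $e^{im\cdot\theta}$ by a polynomial from Step 1. The resulting error is controlled by (19), and each term by (21) with $\epsilon_N=1$. Finally, $(b_m(g,\alpha))_m$ depends continuously on $(g,\alpha)$ in $\ell^2$. This proves (12). ∎

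### 4.6 Profiles of the equal-weight state

From now on $g>0$ is fixed and $c=g/N$. We write $\gamma^{(r)}(t)$ for the $r$-particle density matrix of the evolved state, normalized to trace one, and $\Pi_\phi=|\phi\rangle\langle\phi|$. We put $\hat\psi(x,t)=e^{iHt}\hat\psi(x)e^{-iHt}$.

**Theorem 3.** As $N\to\infty$, uniformly in $x$ and for bounded $t$,
$$
\frac1N\langle X,N|\hat\psi^\dagger(x,t)\hat\psi(x,t)|X,N\rangle\to\int_0^1|\varphi_\ell(x-X,t)|^2d\ell, \tag{22}
$$
$$
\frac1{\sqrt N}\langle X,N-1|\hat\psi(x,t)|X,N\rangle\to\int_0^1\varphi_\ell(x-X,t)\,d\ell . \tag{23}
$$
Moreover, $\gamma^{(r)}(t)\to\int_0^1\Pi_{\varphi_\ell(\cdot-X,t)}^{\otimes r}d\ell$ in trace norm for every $r$.

*Proof.* Let $b$ be a monomial that removes $d$ particles and momentum $j$. Between type II states only $m=(d-j,j)$ contributes, and on the torus $b=b_me^{im\cdot\theta}$. The matrix element between $|X,N-d\rangle$ and $|X,N\rangle$ at time $t$ is
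$$
\frac{e^{-ijX}}{\sqrt{N(N-d)}}\sum_pe^{-it(E_\nu-E_{\nu-m})}\langle\Psi_{\nu-m},\hat b\Psi_\nu\rangle,\qquad\nu=(N-p,p).
$$
The terms are uniformly bounded, so those with $p/N$ within $\delta$ of $0$ or $1$ contribute $O(\delta)$. By (12) and (14), the others form a Riemann sum, up to $o(1)$. Letting $\delta\to0$, we find the limit $\int_0^1b(\varphi_\ell(\cdot-X,t))\,d\ell$.

Estimate (15) now gives (22) and (23). The last claim follows because weak convergence of density matrices to a limit of trace one implies convergence in trace norm. ∎

Equation (22) is the conjecture of [9]. The $\varphi_\ell$ have distinct momenta, so the limit of $\gamma^{(1)}$ has rank greater than one. Thus the state (5) is not a condensate in any single soliton, however well a fitted profile approximates its density.

## 5 Lifetime of quantum dark solitons

### 5.1 Wave packets that follow a classical solution

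For general $S$ we first need Theorem 1 for superpositions of many eigenstates.

**Lemma 6.** Let $b$ be a polynomial of charge $d$. Let $\Phi=\sum a_\nu\Psi_\nu$ and $\Phi'=\sum a'_\nu\Psi_\nu$ be unit vectors with $N$ and $N-d$ particles. Suppose that all $\nu$ that occur are supported in $S$ and satisfy $\nu/N\to\alpha\in\mathcal A$ uniformly. Then, uniformly in the coefficients,
$$
\langle\Phi',\hat b\Phi\rangle=\sum_mb_m(g,\alpha)\sum_\nu\overline{a'_{\nu-m}}\,a_\nu+o(1). \tag{24}
$$

*Proof.* Let $B$ be the compression of $\hat b$ to the eigenstates that occur, and define $\hat\nu_n\Psi_\nu=\nu_n\Psi_\nu$. We claim that $[\hat\nu_n,B]$ is bounded uniformly in $N$.

By (10), the entire functions $\partial_{J_n}\Delta_J$, $n\in S$, are linearly independent. Hence there are real points $\lambda_1,\dots,\lambda_s$ and functions $h_n\in C_c^\infty(\mathbb R^s)$ such that $J_n=h_n(\Delta_J(\lambda_1),\dots,\Delta_J(\lambda_s))$ near $J=g\alpha$. By (13), on the states in question,
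$$
\hat\nu_n=c^{-1}h_n(\hat\tau(\lambda_1),\dots,\hat\tau(\lambda_s))+O(1).
$$
The $\hat\tau(\lambda_i)$ are commuting self-adjoint operators, and $\|[\hat\tau(\lambda_i),B]\|=O(c)$ by (20). Fourier inversion for $h_n$, together with $\|[e^{iA},B]\|\le\|[A,B]\|$, proves the claim.

Thus $\theta\mapsto e^{-i\theta\cdot\hat\nu}Be^{i\theta\cdot\hat\nu}$ is uniformly Lipschitz, and its Fejér means converge in operator norm uniformly in $N$. Its $m$th Fourier coefficient is the shift $\Psi_\nu\mapsto\Psi_{\nu-m}$ with weights $\langle\Psi_{\nu-m},\hat b\Psi_\nu\rangle$. These weights tend to $b_m$ uniformly, by Theorem 1. Since $\sum|b_m|<\infty$, (24) follows. ∎

Let $|S|\ge2$. Let $\chi$ be a continuous, compactly supported function on the hyperplane $\{\xi\in\mathbb R^S:\sum\xi_n=0\}$, with $\int|\chi|^2=1$. Choose $\nu^0$ with $|\nu^0|=N$ and $\nu^0/N\to\alpha\in\mathcal A$, and a width $w$ with $1\ll w\ll N$. Define the unit vector
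$$
\Phi\ \propto\ \sum_{|\nu|=N}\chi\Big(\frac{\nu-\nu^0}w\Big)e^{i\nu\cdot\theta}\,\Psi_\nu . \tag{25}
$$
Let $\Omega$ be the Hessian of $\mathcal H$ at $g\alpha$.

**Theorem 4.** For every $r$ and $T$, uniformly for $|t|\le TN/w$,
$$
\Big\|\gamma^{(r)}(t)-\int|\chi(\xi)|^2\,\Pi^{\otimes r}_{\phi_{t,\xi}}\,d\xi\Big\|_1\to0,\qquad\phi_{t,\xi}=\phi_{g,\alpha}\big(\theta-t\omega(c\nu^0)-tcw\,\Omega\xi\big). \tag{26}
$$
The density divided by $N$ converges in the same way, uniformly in $x$.

In particular, let $1\le T_N=o(N)$ and take $w=\sqrt{N/T_N}$. Then
$$
\sup_{|t|\le T_N}\big\|\gamma^{(r)}(t)-\Pi_{\phi(t)}^{\otimes r}\big\|_1\to0, \tag{27}
$$
where $\phi(t)$ solves (2) with initial value $\phi_{g,\nu^0/N}(\theta)$.

*Proof.* For $\nu=\nu^0+w\xi$, equation (14) gives
$$
E_\nu-E_{\nu-m}=m\cdot\omega(c\nu^0)+cw\,m\cdot\Omega\xi+o(w/N).
$$
Apply (24) with $d=0$ to the evolved state. For fixed $m$, the inner sum is a Riemann sum, and equals
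$$
\int|\chi(\xi)|^2e^{im\cdot(\theta-t\omega(c\nu^0)-tcw\Omega\xi)}d\xi+o(1)
$$
uniformly for $|t|\le TN/w$. Summing over $m$ proves (26) for each matrix element in the Fourier basis.

The comparison matrices lie in a compact set of density matrices, so the convergence holds in trace norm. The claim about the density follows from (15). Finally, $T_Ncw\to0$ for the stated choice of $w$, which gives (27). ∎

For one soliton, (26) says that the notch keeps its shape, while its position acquires the random displacement $v'(\ell)\,tw\xi_1/N$. This proves the ballistic spreading described in [6], in the present limit. By Lemma 2, the packet spreads on the time scale $N/w$.

### 5.2 Optimality and revival

We say that a sequence of states is *condensed in $\varphi_\ell$* if there are positions $y_N$ such that $\|\gamma^{(r)}-\Pi^{\otimes r}_{\varphi_\ell(\cdot-y_N)}\|_1\to0$ for all $r$.

**Theorem 5.** Let $0<\ell<1$.

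(a) Suppose that a sequence of superpositions of type II states is condensed in $\varphi_\ell$ both at $t=0$ and at $t=sN$. Then $s\,v'(\ell)\in2\pi\mathbb Z$. In particular, for no $s>0$ does such a sequence stay condensed in $\varphi_\ell$ throughout $[0,sN]$.

(b) Take (25) with $\nu^0=(N-p_0,p_0)$, $p_0/N\to\ell$ and $1\ll w\ll\sqrt N$. It is again condensed in $\varphi_\ell$ at the time
$$
t_{\rm rev}=2\pi N/|v'(p_0/N)|.
$$

*Proof.* Write $E_p=E_{(N-p,p)}$ and $\delta_p=E_p-E_{p-1}$. By (13),
$$
\delta_{p+1}-\delta_p=v'(p/N)/N+O(N^{-2}). \tag{28}
$$

(a) Let $a_p$ be the initial coefficients. Under the weights $|a_p|^2$, the momentum per particle $p/N$ tends to $\ell$ in probability. To see this, cut off the one-particle momenta at $M$. By the energy bound, this changes $p/N$ by $O(1/M)$ in mean. The cut-off average concentrates because $\gamma^{(2)}$ factorizes. We may therefore discard a vanishing part of the state and assume that $p/N\to\ell$ uniformly.

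By Step 1 of section 4.5, some monomial restricts on the torus to a nonzero multiple of $e^{i(\theta_1-\theta_0)}$. Applying (24) to it at both times gives
$$
\Big|\sum_p\bar a_{p-1}a_p\Big|\to1,\qquad\Big|\sum_p\bar a_{p-1}a_pe^{-isN\delta_p}\Big|\to1 .
$$
Hence there are unimodular numbers $z,z'$, depending on $N$, such that both $a_p-za_{p-1}$ and $a_pe^{-isN\delta_p}-z'a_{p-1}$ tend to zero in $\ell^2$. It follows that $e^{-isN\delta_p}-z'/z$ tends to zero in mean square under both weights $|a_p|^2$ and $|a_{p-1}|^2$. Shifting the index in the second statement, we get
$$
\sum_p|a_p|^2\,\big|e^{-isN(\delta_{p+1}-\delta_p)}-1\big|^2\to0 .
$$
By (28), $e^{-isv'(\ell)}=1$. By Lemma 2, this fails for all sufficiently small $s>0$.

(b) By (28), on the support of the packet,
$$
t_{\rm rev}(\delta_p-\delta_{p_0})=-2\pi(p-p_0)+O(w^2/N).
$$
So $e^{-it_{\rm rev}\delta_p}$ is independent of $p$, up to $o(1)$. By (24), the limiting density matrices are translates of the initial ones. ∎

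### 5.3 Collapse time of the equal-weight state

The state (5) has width $w\sim N$, so it dephases in a time of order one. For small $g$ this time can be computed. The function $\varphi_\ell$ has momentum $\ell$ and differs by $O(g)$ in $H^1$ from its value at $g=0$. Therefore
$$
\mathcal E(\ell)=\ell+\sum_nn(n-1)|(\varphi_\ell)_n|^2+g\int|\varphi_\ell|^4=\ell+\frac g{2\pi}\big(1+2\ell(1-\ell)\big)+O(g^2).
$$
By analyticity we may differentiate in $\ell$, which gives $v=1+g(1-2\ell)/\pi+O(g^2)$ locally uniformly in $(0,1)$.

Put $\bar n=N/2\pi$, and let $g\to0$ in the limit (22) with $s=gt/\pi=2c\bar nt$ fixed. The density divided by $\bar n$ becomes
$$
1+\int_0^12\sqrt{\ell(1-\ell)}\cos\big(x-X-t-s(1-2\ell)\big)d\ell=1+\frac{\pi\,\mathsf J_1(s)}{2s}\cos(x-X-t),
$$
where $\mathsf J_1$ is the Bessel function.

In [3] the collapse time is the time at which the minimum of this profile reaches $1/2$. In this limit it is $s_*/(2c\bar n)$, where $s_*\approx1.83$ is the first positive root of $\pi\mathsf J_1(s)=s$. Thus $T_{\rm col}\approx0.91/(c\bar n)$, which explains the law $T_{\rm col}\simeq1/c$ observed in [3] at unit density.

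## Appendix A. Expansion of the energy

We prove Theorem 2. The fact that (7) is entire plays the role of the Nekrasov equation for discrete $\beta$-ensembles, and we invert its linearization by the method used there [22].

It suffices to let $J=c\nu$ vary in a small neighbourhood, so that the disjoint circles $\Gamma=\bigcup_{n\in S}\Gamma_n$ can be kept fixed. Put $h=f_\nu-F_J$. By Lemmas 3 and 4, for small $c$ the function $h$ is analytic on and outside $\Gamma$, vanishes at infinity, and has zero integral over each $\Gamma_n$. It also tends to zero near $\Gamma$, uniformly in $J$.

Let $R$ be the monic polynomial whose zeros are the endpoints of the open gaps, and let $Y=\sqrt R\sim\lambda^{|S|}$. Put $W=2\sin\kappa/Y$. Since $W^2=(4-\Delta_J^2)/R$, the function $W$ is analytic and has no zeros on or inside $\Gamma$.

Suppose that, on $\Gamma$,
$$
2h\sin\kappa=r+\text{an entire function}. \tag{A.1}
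$$
Let $P_-$ be the Cauchy projection onto functions that are analytic outside $\Gamma$ and vanish at infinity. It is bounded on $L^2(\Gamma)$. Dividing (A.1) by $W$ and projecting, we get
$$
Yh=P_-(r/W)+q,
$$
where $q$ is a polynomial of degree less than $|S|$.

The conditions $\oint_{\Gamma_n}h=0$ determine $q$. Indeed, if all integrals $\oint_{\Gamma_n}q/Y$ vanish, then the real and imaginary parts of $q$ each have a zero in every open gap, so $q=0$. Thus $h=\mathcal L_Jr$, where $\mathcal L_J$ is a bounded operator on $L^2(\Gamma)$ that depends smoothly on $J$.

Taylor expansion of (8) gives (A.1), with the entire function $\tau_\nu-\Delta_J$ and $r=O(c+|h|^2)$. Hence
$$
\|h\|_2\le C(c+\|h\|_\infty\|h\|_2),
$$
and so $\|h\|_2=O(c)$. By Cauchy's formula, $h$ and its derivatives are $O(c)$ uniformly on slightly larger circles. On those circles, (8) gives
$$
r=cF_J'\cos\kappa+\mathcal Q_J(c,h,h')+O(c^3).
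$$
Here $\mathcal Q_J$ is a quadratic form whose coefficients are smooth in $J$ and analytic in $\lambda$.

We apply $\mathcal L_J$ twice more, enlarging the circles each time. This gives first $h=cF_1+O(c^2)$, and then
$$
h=cF_1+c^2F_2+O(c^3),\qquad F_1=\mathcal L_J(F_J'\cos\kappa),\qquad F_2=\mathcal L_J\mathcal Q_J(1,F_1,F_1').
$$
The expansion of $E_\nu$ follows from $cE_\nu=(2\pi i)^{-1}\oint_\Gamma\lambda^2f_\nu\,d\lambda$ and (C2). The bound on $\tau_\nu-\Delta_J$ follows from (8) outside the circles, and from the maximum principle inside them. ∎

## Appendix B. Monotonicity of the soliton velocity

We prove Lemma 2, using the notation of Appendix A. Let $G_0=[\lambda_1,\lambda_2]$ and $G_1=[\lambda_3,\lambda_4]$.

The functions $Y\kappa'=-\Delta'/W$ and $Y\partial_\ell F=\partial_\ell\Delta/W$ are analytic both inside and outside $\Gamma$. By (C2), $F=g(\lambda^{-1}+\ell\lambda^{-2}+\mathcal E\lambda^{-3}+\cdots)$. Liouville's theorem and comparison of coefficients give
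$$
\kappa'=\frac{\pi q}Y,\qquad\partial_\ell F=\frac gY,\qquad v=\frac12\sum_i\lambda_i ,
$$
where $q$ is a real monic quadratic. Since $\kappa$ is single-valued, $\int_{G_n}q/\sqrt{|R|}=0$ for $n=0,1$. Hence $q=(\lambda-y_0)(\lambda-y_1)$, with $y_n$ in the interior of $G_n$.

Differentiating $\Delta(\lambda_i)=\pm2$ gives $\partial_\ell\lambda_i=g/(\pi q(\lambda_i))$. By partial fractions,
$$
v'(\ell)=\frac g{2\pi(y_1-y_0)}\left[\frac{R'(y_0)}{R(y_0)}-\frac{R'(y_1)}{R(y_1)}\right]. \tag{B.1}
$$

Let $\xi_0\in G_0$, $\xi_*\in(\lambda_2,\lambda_3)$ and $\xi_1\in G_1$ be the zeros of $R'$. The integrals of $q/\sqrt{|R|}$ and of $R'/\sqrt{|R|}$ over $G_0$ both vanish. Thus $y_0$ and $\xi_0$ are the means of $\lambda$ on $G_0$ for the positive weights
$$
\frac{y_1-\lambda}{\sqrt{|R|}}\qquad\text{and}\qquad\frac{(\xi_*-\lambda)(\xi_1-\lambda)}{\sqrt{|R|}},
$$
respectively. The ratio of the second weight to the first is strictly decreasing, because $\xi_*<y_1$. Therefore $\xi_0<y_0$.

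On the interior of $G_0$, $R$ is negative with its minimum at $\xi_0$, so $R'(y_0)/R(y_0)<0$. The mirror argument gives $R'(y_1)/R(y_1)>0$. By (B.1), $v'(\ell)<0$. ∎
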